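\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Td}{Td}
\newcommand{\J}{{\mathcal J}}
\newcommand{\p}{\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\g}{\mathbf{g}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]

\begin{document}

\title[A short proof of the index theorem]
{A short proof of the index theorem for deformation quantization with separation of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53D55, 19K56, 32Q15}
\keywords{deformation quantization, index theorem, trace density, Todd class}

\begin{abstract}
We express the canonical trace of a star product with separation of variables on a pseudo-K\"ahler manifold through the flow of one formal vector field. The formula is verified by Stokes' theorem, and its value on the unit function is the algebraic index theorem. The Todd form comes from the Jacobian of the exponential mapping defined by the flow.
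\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By a formal function, form, or differential operator we mean a series $\sum_{r \geq r_0} \nu^r a_r$, $r_0 \in \mathbb{Z}$, whose coefficients are smooth complex objects of that kind. Let $(M,\omega_{-1})$ be a symplectic manifold of dimension $2m$. A star product \cite{BFFLS} is an associative product of formal functions,
\[
   f \star h = fh + \sum_{r \geq 1} \nu^r C_r(f,h),
\]
with unit $1$, where the $C_r$ are bidifferential operators and $C_1(f,h) - C_1(h,f) = i\{f,h\}$. A formal $2m$-form $\mu$ is a trace density if the functional $f \mapsto \int f\mu$ annihilates the commutators of compactly supported functions.

A $\nu$-derivation on an open set $U \subset M$ is a derivation $\delta$ of $\star$ on $U$ which differs from $d/d\nu$ by a formal differential operator. By a theorem of Karabegov \cite{K3} (see also \cite{GR}), there is exactly one trace density $\mu_\star$ whose leading term is
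\begin{equation}\label{E:lead}
   \frac{1}{m!}\left(-\frac{i}{\nu}\,\omega_{-1}\right)^m
\end{equation}
and which satisfies
\begin{equation}\label{E:norm}
   \frac{d}{d\nu}\int_U f \mu_\star = \int_U (\delta f)\, \mu_\star
\end{equation}
whenever $U$ is contractible, $\delta$ is a $\nu$-derivation on $U$, and $f$ has compact support in $U$. It is called the canonical trace density. For compact $M$, the algebraic index theorem of Fedosov \cite{F} and Nest and Tsygan \cite{NT} states that
\begin{equation}\label{E:index}
   \int_M \mu_\star = \int_M e^{\theta_\star} \hat A(M),
\end{equation}
where $\theta_\star$ is the characteristic class of $\star$. We follow the normalizations of~\cite{K4}, in which no powers of $2\pi$ occur.

Feigin, Felder, and Shoikhet \cite{FFS} derived (\ref{E:index}) from an explicit Hochschild cocycle of the Weyl algebra, using Fedosov connections and Lie algebra cohomology; see also \cite{CD}. Proofs by Batalin--Vilkovisky quantization were given in \cite{GLL} and \cite{GLX}. Two further proofs concern star products with separation of variables and are the closest to the present one. Karabegov \cite{K4} treated pseudo-K\"ahler manifolds by means of a star product on a supermanifold, a formal heat kernel, and Getzler's rescaling. Chan, Leung, and Li \cite{CLL} constructed Fedosov connections on K\"ahler manifolds for which the Feynman expansion of \cite{GLL} stops at one loop, and obtained the index formula at the level of differential forms.

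In this paper we prove the theorem of \cite{K4}, that is, the index formula for every star product with separation of variables on a compact pseudo-K\"ahler manifold. The left multiplication operator $L_f$ of such a product can be applied to a holomorphic jet. We write down a jet-valued form $K$ whose constant term is the integrand of the index formula, and check by Stokes' theorem that $f \mapsto \int \langle L_f, K\rangle$ satisfies (\ref{E:norm}) for a family of $\nu$-derivations large enough to determine $\mu_\star$. The construction of $K$ takes place in a supercommutative algebra of power series and uses only the homotopy formula and the derivative of a determinant. No Fedosov connection, Feynman graph, oscillatory integral, or limiting procedure is needed, and no cohomology is computed. From the literature we take only the descriptions of the objects which appear in the statement.

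Several of the ideas have appeared before. Equation (\ref{E:norm}) serves to identify a trace in \cite{K4} as well, and there, too, the matrix $(e^R-1)/R$ comes from an evolution generated by a supercommutator. Koszul complexes of the diagonal were used to prove the Riemann--Roch theorem by Toledo and Tong \cite{TT}. For the Dolbeault complex of holomorphic jets and its relation to the Todd class, see Kapranov \cite{Kap} and Yu \cite{Y1}, \cite{Y2}. The Todd class is interpreted as the Jacobian of an exponential mapping by Markarian \cite{M}, Ramadoss \cite{R}, and Kondyrev and Prikhodko \cite{KP}. Finally, $K$ is modeled on the local reproducing kernels of Berman, Berndtsson, and Sj\"ostrand \cite{BBS}, who work with amplitudes modulo the image of a twisted differential.

\section{Star products with separation of variables}

From now on $M$ is a complex manifold of complex dimension $m$ with a pseudo-K\"ahler form $\omega_{-1} = i g_{k\bar l}\, dz^k \wedge d\bar z^l$. A chart is a holomorphic coordinate ball. We write $\p_k = \p/\p z^k$, $\p_{\bar l} = \p/\p \bar z^l$, and $\p_\nu = d/d\nu$, denote the derivative in $\nu$ also by a dot, and sum over repeated indices. Let $(g^{\bar l k})$ be the inverse of $(g_{k \bar l})$, let $\g = \det(g_{k\bar l})$, and fix a branch of $\log \g$ on each chart. The K\"ahler connection has the symbols $\Gamma^k_{ap} = \Gamma^k_{pa} = g^{\bar l k}\p_p g_{a\bar l}$, and its curvature $R$ satisfies
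\begin{equation}\label{E:curv}
   R^k_p = \db\left(\Gamma^k_{ap}\, dz^a\right), \qquad \tr R = -\p\db \log\g .
\end{equation}

A star product has separation of variables (of the anti-Wick type) if every $C_r$ differentiates its first argument only in $\bar z$ and its second argument only in $z$. Then
\[
   C_1(f,h) = g^{\bar l k}\, \p_{\bar l} f \, \p_k h,
\]
and the operator $L_f : h \mapsto f \star h$ contains only holomorphic derivatives. By \cite{K1}, these products are in bijection with the closed formal $(1,1)$-forms $\omega = \nu^{-1}\omega_{-1} + \omega_0 + \nu\omega_1 + \ldots$. The product with classifying form $\omega$ satisfies
\begin{equation}\label{E:right}
   f \star \bar z^l = \bar z^l f, \qquad f \star \p_{\bar l}\Phi = \p_{\bar l} f + (\p_{\bar l}\Phi) f
\end{equation}
for every potential $\Phi$, by which we mean a complex formal function $\Phi = \nu^{-1}\Phi_{-1} + \Phi_0 + \ldots$ on a chart with $\omega = i\p\db\Phi$. We fix such a product $\star$ and set
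\[
   \delta_\Phi f = \dot f + \dot\Phi f - f \star \dot\Phi .
\]
This is the $\nu$-derivation of \cite{K2}. We include a proof of the properties that we need.

\begin{lemma}\label{L:comm}
For every formal function $f$ on the chart,
\[
   [\p_{\bar l} + (\p_{\bar l}\Phi), L_f] = 0, \qquad [\p_\nu + \dot\Phi, L_f] = L_{\delta_\Phi f}.
\]
The operator $\delta_\Phi$ is a $\nu$-derivation.
\end{lemma}

\begin{proof}
By (\ref{E:right}) and associativity, left multiplications commute with $\bar z^l$ and $\p_{\bar l} + (\p_{\bar l}\Phi)$. So does $\p_\nu + \dot\Phi$, and hence so does the formal differential operator $D = [\p_\nu + \dot\Phi, L_f] - L_{\delta_\Phi f}$. Moreover, $D1 = 0$. The lowest coefficient of $D$ in $\nu$ commutes with the functions $\bar z^l$ and $\p_{\bar l}\Phi_{-1}$, whose differentials span the complexified cotangent space. It therefore has order zero, and it vanishes because it annihilates $1$. Thus $D=0$. The equality $Dh = 0$ is the Leibniz rule for $\delta_\Phi(f \star h)$.
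\end{proof}

We call a formal $2m$-form $\mu$ on $M$ \emph{admissible} if
\begin{equation}\label{E:adm}
   \frac{d}{d\nu}\int_U f\mu = \int_U (\delta_\Phi f)\,\mu
\end{equation}
for every chart $U$, every potential $\Phi$ on $U$, and every $f \in C_0^\infty(U)$. By (\ref{E:norm}), the form $\mu_\star$ is admissible.

\begin{lemma}\label{L:uniq}
An admissible form $\mu$ with leading term (\ref{E:lead}) equals $\mu_\star$.
\end{lemma}

\begin{proof}
Otherwise $\mu - \mu_\star$ is an admissible form with leading term $\nu^r \mu_r$, where $r > -m$ and $\mu_r(x) \neq 0$ at some point $x$. On a chart around $x$, write $\mu_r = u\, dz\, d\bar z$. Subtracting a linear function of $z$ from $\Phi_{-1}$, choose a potential with $\p_k\Phi_{-1}(x) = 0$ for all $k$. For $f \in C_0^\infty(U)$ we have $\delta_\Phi f = \nu^{-1} C_1(f,\Phi_{-1}) + O(1)$. Taking the coefficient of $\nu^{r-1}$ in (\ref{E:adm}) for $\mu - \mu_\star$ and integrating by parts, we get
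\[
   r u + \p_{\bar l}\left(u\, g^{\bar l k}\, \p_k \Phi_{-1}\right) = 0 .
\]
At $x$ this reads $(r+m)u(x) = 0$, a contradiction.
\end{proof}

\section{Holomorphic jets}

Let $\Omega$ be the algebra of complex differential forms on a chart, or on an open subset of a chart. Set $\J = \Omega[[\eta^1,\ldots,\eta^m]]$, where the $\eta^k$ are even variables. The operators $\p_{\bar l}$, $\db = d\bar z^l \wedge \p_{\bar l}$, and the contraction $\iota_a$ with $\p/\p z^a$ act on $\J$ coefficientwise. We write $F|_0$ for the constant term of a power series $F$. The holomorphic jet of a smooth function $\phi$ is
\[
   \widehat\phi = \sum_\alpha \frac{1}{\alpha!}\, (\p_z^\alpha \phi)\, \eta^\alpha \in \J .
\]
The mapping $\phi \mapsto \widehat\phi$ is multiplicative, commutes with $\p_{\bar l}$, and fixes antiholomorphic functions.

A change of coordinates $z' = h(z)$ acts on $\J$ by the substitution $\eta' = \widehat h - h$. By the chain rule, $\widehat\phi$ does not depend on the coordinates. Neither do $F|_0$ and $\db F$, because the substitution has holomorphic coefficients and no constant term.

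Given an operator $D = \sum c_\alpha \p_z^\alpha$ with only holomorphic derivatives and $F \in \J$, put
\[
   \langle D, F\rangle = \sum c_\alpha \left(\p_\eta^\alpha F\right)\big|_0 \in \Omega .
\]
This pairing is $\Omega$-linear in $F$ and satisfies $\langle D, \widehat\phi\rangle = D\phi$. Since $\eta^k = \widehat{z^k} - z^k$, these two properties determine it on polynomials in $\eta$, so it is also independent of the coordinates. We extend all these operations to Laurent series in $\nu$. For a potential $\Phi$ we set
\[
   S = \widehat\Phi - \Phi .
\]

\begin{lemma}\label{L:pair}
For every formal function $f$ and every $F \in \J((\nu))$,
\begin{align}
   \db \langle L_f, F\rangle &= \langle L_f, \db F + \db S \wedge F\rangle, \label{E:pair1}\\
   \p_\nu \langle L_f, F\rangle &= \langle L_{\delta_\Phi f}, F\rangle + \langle L_f, \dot F + \dot S F\rangle. \label{E:pair2}
\end{align}
\end{lemma}

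\begin{proof}
Let $T$ be $\p_{\bar l}$ or $\p_\nu$. The Leibniz rule gives
\[
   T\langle D,F\rangle = \langle [T,D],F\rangle + \langle D,TF\rangle, \qquad
   \langle [D,\phi],F\rangle = \langle D,(\widehat\phi - \phi)F\rangle .
\]
For $\phi = T\Phi$ we have $\widehat\phi - \phi = TS$, and therefore
\[
   T\langle D,F\rangle = \langle [T + (T\Phi),D],F\rangle + \langle D, TF + (TS)F\rangle .
\]
Now take $D = L_f$ and apply Lemma \ref{L:comm}.
\end{proof}

\section{A formal exponential mapping}\label{S:exp}

The constructions of this section depend only on the metric, and $\nu$ does not occur in them. We adjoin to $\J$ even variables $v^1,\ldots,v^m$ which transform as the $dz^a$ do. On $\J[[v]]$ consider the derivations
\[
   e_a = e_a^k \frac{\p}{\p\eta^k}, \quad \mbox{where} \quad
   e_a^k = g_{a\bar l}\, \widehat{g^{\bar l k}} = \delta^k_a - \Gamma^k_{ap}\eta^p + O(\eta^2).
\]
They are $\Omega[[v]]$-linear and are determined by the formula $e_a\widehat\phi = g_{a\bar l}\,\widehat{\xi^l\phi}$ with $\xi^l = g^{\bar l k}\p_k$. The fields $\xi^l$ transform as the $d\bar z^l$ do, by an antiholomorphic matrix, and such a matrix is unchanged by taking jets. Hence the $e_a$ transform as the $\p/\p z^a$ do. It follows that the odd derivations
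\[
   Q = v^a\iota_a - \db, \qquad P = dz^a \wedge e_a
\]
and the even derivation $X = QP + PQ$ are independent of the coordinates. Since $Q^2 = 0$, the derivation $X$ commutes with $Q$.

The subalgebra $\Omega[[v]]$ is preserved by $Q$ and annihilated by $P$, so it is annihilated by $X$. By (\ref{E:curv}),
\begin{equation}\label{E:X}
   X\eta^k = Q(e^k_a\, dz^a) = v^a e_a^k + dz^a \wedge \db e_a^k = v^k + R^k_p\,\eta^p + \ldots,
\end{equation}
where the omitted terms have degree at least two in $(\eta,v)$. In particular, $X$ does not lower the degree in $(\eta,v)$. Each application of $X$ contributes a factor $v^a$ or $dz^a$, so every term of $X^nF$ has degree at least $n-m$ in $v$. Thus $e^{tX}$ is a well-defined automorphism of $\J[[v]]$, and each coefficient of $e^{tX}F$ is a polynomial in $t$.

The exponential mapping is the $m$-tuple of series $Y(v) = (e^X\eta)|_{\eta = 0}$. By (\ref{E:X}), the linear part of $X^n\eta$ is $R^{n-1}v + R^n\eta$ for $n \geq 1$, whence
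\[
   Y(v) = \frac{e^R - 1}{R}\, v + O(v^2).
\]
The coefficients of $Y$ lie in the commutative ring of even forms, and its linear part is unipotent. So $Y$ has a compositional inverse
\begin{equation}\label{E:V}
   V(\eta) = \frac{R}{e^R - 1}\,\eta + O(\eta^2).
\end{equation}

Let $\pi_t : \J[[v]] \to \J$ be the following homomorphism of $\Omega$-algebras: apply $e^{tX}$, then set $\eta = 0$, then substitute $v = V(\eta)$. It is independent of the coordinates and preserves constant terms. By construction,
\begin{equation}\label{E:pi}
   \frac{d}{dt}\pi_t = \pi_t X, \qquad \pi_t v^a = V^a,
\end{equation}
and, since $Y(V(\eta)) = \eta$,
\begin{equation}\label{E:ends}
   \pi_0 F = F|_0, \qquad \pi_1 F = F \qquad \mbox{for } F \in \J .
\end{equation}
We define an odd derivation $q$ of $\J$ and an even element $\Delta \in \J$ by
\[
   q = V^a\iota_a - \db, \qquad \Delta = \det\left(\frac{\p V^a}{\p\eta^k}\right).
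\]

\begin{lemma}\label{L:q}
We have $q\pi_t = \pi_t Q$, $q^2 = 0$, and $qV^a = 0$.
\end{lemma}

\begin{proof}
The substitution $v = V(\eta)$ is an isomorphism $\Omega[[v]] \to \J$. Let $q'$ be the operator on $\J$ which corresponds to $Q$ under it. Then $(q')^2 = 0$ and $q'V^a = 0$. Also $q'\pi_t = \pi_t Q$, because $Q$ commutes with $e^{tX}$ and with setting $\eta = 0$. Finally, for $F \in \J$ formulas (\ref{E:pi}) and (\ref{E:ends}) give
\[
   q'F = q'\pi_1F = \pi_1(v^a\iota_aF - \db F) = qF. \qedhere
\]
\end{proof}

\begin{lemma}\label{L:div}
For every $F \in \J$,
\[
   \Delta\, qF = \iota_a(V^a\Delta F) - \db(\Delta F).
\]
\end{lemma}

\begin{proof}
Put $N^a_k = \p V^a/\p\eta^k$. Differentiating $qV^a = 0$ in $\eta^k$, we get $qN^a_k = -(\iota_bV^a)N^b_k$. Hence
\[
   q\Delta = \Delta \tr\left((qN)N^{-1}\right) = -\Delta\,\iota_aV^a .
\]
The right-hand side of the asserted identity is $(\iota_aV^a)\Delta F + q(\Delta F)$, which therefore equals $\Delta\, qF$.
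\end{proof}

To a smooth function $\phi$ we assign an odd and an even element of $\J$,
\[
   \beta(\phi) = \int_0^1 \pi_t\big(P\widehat\phi\,\big)\,dt, \qquad
   W(\phi) = \int_0^1 \pi_t\big(P\db\widehat\phi\,\big)\,dt .
\]
Both are linear in $\phi$ and independent of the coordinates.

\begin{lemma}\label{L:W}
The element $W(\phi)$ depends only on $\p\db\phi$, its coefficients contain only forms of degree at least two, and $W(\phi)|_0 = \p\db\phi$. Moreover,
\begin{equation}\label{E:homot}
   q\beta(\phi) = \widehat\phi - \phi + W(\phi).
\end{equation}
\end{lemma}

\begin{proof}
The first three assertions follow from the formula
\[
   P\db\widehat\phi = e^k_a\; \widehat{\p_k\p_{\bar l}\phi}\; dz^a \wedge d\bar z^l,
\]
since $\pi_t$ is $\Omega$-linear and preserves constant terms. As $Q\widehat\phi = -\db\widehat\phi$, Lemma \ref{L:q} and (\ref{E:pi}) yield
\[
   q\pi_tP\widehat\phi = \pi_t(X - PQ)\widehat\phi = \frac{d}{dt}\pi_t\widehat\phi + \pi_tP\db\widehat\phi .
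\]
Integrating over $[0,1]$ and using (\ref{E:ends}), we obtain (\ref{E:homot}).
\end{proof}

\section{The kernel $K$}

On a chart with a potential $\Phi$ we set
\begin{equation}\label{E:K}
   K = \det\left(e_aV^b\right) \exp W(\Phi - \log\g).
\end{equation}
By Lemma \ref{L:W}, the exponential series stops at the $m$-th power, so that $K \in \nu^{-m}\J[[\nu]]$.

\begin{proposition}\label{P:global}
The element $K$ is independent of the coordinates and of the potential, and so is defined on all of $M$. Its constant term is
\begin{equation}\label{E:K0}
   K|_0 = e^{-i\omega}\det\frac{R}{1 - e^{-R}} .
\end{equation}
\end{proposition}

\begin{proof}
The $V^b = \pi_1v^b$ transform as the $dz^b$ do, and the $e_a$ are $\Omega$-linear. A change of coordinates therefore conjugates the matrix $(e_aV^b)$. The second factor in (\ref{E:K}) depends only on the global form $\p\db(\Phi - \log\g) = -i\omega + \tr R$. By (\ref{E:V}) and Lemma \ref{L:W},
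\[
   K|_0 = \det\left(\frac{R}{e^R - 1}\right) e^{-i\omega + \tr R},
\]
which is (\ref{E:K0}) because $e^{\tr R} = \det e^R$.
\end{proof}

\begin{proposition}\label{P:exact}
On a chart with a potential $\Phi$, put $B = K\beta(\dot\Phi)$. Then
\[
   \dot K + \dot S K = \iota_a(V^aB) - (\db B + \db S \wedge B).
\]
\end{proposition}

\begin{proof}
Since $\det(e_a^k) = \g/\widehat{\g}$, we have $K = \Delta e^G$ with
\[
   G = W(\Phi - \log\g) - \big(\widehat{\log\g} - \log\g\big).
\]
By (\ref{E:homot}),
\[
   G + S = q\beta(\Phi - \log\g).
\]
Applying $q$ and $\p_\nu$ to this equality, we find that
\[
   qG = -qS = \db S, \qquad \dot G + \dot S = q\beta(\dot\Phi).
\]
Consequently,
\[
   \dot K + \dot SK = \Delta e^G\, q\beta(\dot\Phi) = \Delta\, q\big(e^G\beta(\dot\Phi)\big) - \db S \wedge B .
\]
By Lemma \ref{L:div}, the first term on the right is $\iota_a(V^aB) - \db B$.
\end{proof}

\section{Identification of the canonical trace}

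As usual, the integral of an inhomogeneous form over $M$ is the integral of its component of degree $2m$.

\begin{theorem}\label{T:trace}
Let $\star$ be a star product with separation of variables on a pseudo-K\"ahler manifold $M$, not necessarily compact. Then for all $f \in C_0^\infty(M)$,
\[
   \int_M f\mu_\star = \int_M \langle L_f, K\rangle .
\]
\end{theorem}

\begin{proof}
Denote the right-hand side by $\tau(f)$. The mapping $f \mapsto \langle L_f,K\rangle$ is a formal differential operator, so integration by parts gives a formal $2m$-form $\mu$ with $\tau(f) = \int_M f\mu$. As $L_f = f + O(\nu)$ and $K = O(\nu^{-m})$, we have $\langle L_f,K\rangle = fK|_0 + O(\nu^{1-m})$. By (\ref{E:K0}), the leading term of $\mu$ is~(\ref{E:lead}).

Now let $\Phi$ be a potential on a chart $U$ and let $f \in C_0^\infty(U)$. Using (\ref{E:pair2}), Proposition \ref{P:exact}, and (\ref{E:pair1}) in turn, we get
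\begin{align*}
   \frac{d}{d\nu}\tau(f) - \tau(\delta_\Phi f)
   &= \int_U \langle L_f, \dot K + \dot SK\rangle \\
   &= \int_U \iota_a\langle L_f, V^aB\rangle - \int_U \db\langle L_f,B\rangle .
\end{align*}
In the last line the first integral vanishes because a contraction has no component of top degree. The second vanishes by Stokes' theorem, since $\langle L_f,B\rangle$ has compact support in $U$ and $\db = d$ on forms of type $(m,m-1)$. Thus $\mu$ is admissible, and $\mu = \mu_\star$ by Lemma \ref{L:uniq}.
\end{proof}

The Todd class $\Td(M)$ is represented by the form $\det\big(R/(1 - e^{-R})\big)$. We arrive at the main theorem of \cite{K4}.

\begin{theorem}\label{T:index}
If $M$ is a compact pseudo-K\"ahler manifold, then the canonical trace density of the star product with separation of variables with classifying form $\omega$ satisfies
\[
   \int_M \mu_\star = \int_M e^{-i[\omega]}\,\Td(M).
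\]
\end{theorem}

\begin{proof}
Take $f = 1$ in Theorem \ref{T:trace}. The operator $L_1$ is the identity, so $\langle L_1,K\rangle$ is the form (\ref{E:K0}).
\end{proof}

To put the result in the form (\ref{E:index}), recall that the characteristic class of $\star$ is $\theta_\star = [-i\omega + \frac12\tr R]$; see \cite{K2}, with the sign as corrected in \cite[Section 2]{K4}. The metric identifies the complexified tangent bundle with the sum of $T^{(1,0)}M$ and its dual, so $\hat A(M)$ is represented by $\det\big((R/2)/\sinh(R/2)\big)$. The identity
\[
   \frac{x}{1 - e^{-x}} = e^{x/2}\,\frac{x/2}{\sinh(x/2)}
\]
then shows that $e^{-i[\omega]}\Td(M) = e^{\theta_\star}\hat A(M)$, and Theorem \ref{T:index} becomes~(\ref{E:index}).

\end{document}
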